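\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}{\mathrm{w}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\simk}{\stackrel{k}{\sim}}

\begin{document}
\title[Finite type invariants of welded long knots]{A short proof of the classification of welded long knots by finite type invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meilhan and Yasuhara showed that two welded long knots are $\w_k$-equivalent exactly when they agree on all finite type invariants of degree $<k$, and exactly when their normalized Alexander polynomials are congruent modulo $(1-t)^k$.
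We give a short proof, starting from the Reidemeister moves.
A replacement rule for Gauss diagrams reduces any long knot to one word in two letters. Three more applications of the same rule show that the Alexander polynomial of this word determines its class.
No calculus of trees and no degree-by-degree normalization are needed.
The triviality of finite type invariants of closed welded knots is obtained on the way.
\end{abstract}

\maketitle

\section{Introduction}

Welded knot theory is a quotient of virtual knot theory which goes back to the work of R.~Fenn, R.~Rim\'anyi and C.~Rourke on braids \cite{FRR}. As S.~Satoh showed \cite{Satoh}, it provides diagrams for ribbon surfaces in $4$-space. Its finite type invariants are defined, following M.~Goussarov, M.~Polyak and O.~Viro \cite{GPV}, by deleting arrows in Gauss diagrams.

For classical knots, Goussarov \cite{Gusarov} and K.~Habiro \cite{Habiro} described by local moves what finite type invariants of a given degree can detect. J.-B.~Meilhan and A.~Yasuhara built the welded counterpart of this theory in \cite{MY}. They introduced surgery along w-trees and the resulting $\w_k$-equivalence, and they characterized the finite type invariants of welded knots and long knots.

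\medskip

The purpose of this paper is to give a simpler proof of this characterization, which consists of the two statements below. Finite type invariants take values in arbitrary abelian groups, and $\alpha_i$ is the coefficient of $(1-t)^i$ in the normalized Alexander polynomial.

\begin{thm}[\cite{MY}; see Section \ref{sec:closed}]\label{thm1}
For all $k\ge1$, welded knots form a single $\w_k$-equivalence class. Consequently, all finite type invariants of welded knots are constant.
\end{thm}

\begin{thm}[\cite{MY}; see Section \ref{sec:long}]\label{thm2}
Let $k\ge 1$. For welded long knots $K$ and $K'$, these three conditions are equivalent:
\begin{enumerate}
\item $K$ and $K'$ are $\w_k$-equivalent;
\item $v(K)=v(K')$ for every finite type invariant $v$ of degree $<k$;
\item $\alpha_i(K)=\alpha_i(K')$ for $2\le i<k$.
\end{enumerate}
\end{thm}

For rational invariants, (2)$\Leftrightarrow$(3) is also due to D.~Bar-Natan and Z.~Dancso \cite{BND}. The analogous results for ribbon $2$-knots are due to Habiro and A.~Shima \cite{HS} and to T.~Watanabe \cite{Watanabe}.

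The difficult implication is (3)$\Rightarrow$(1), and the only earlier proof that we know of is that of \cite{MY}. It establishes about ten moves on w-trees, most of them by induction, and then normalizes a long knot one degree at a time. We use a single rule instead. A Gauss diagram is a list of words, each of which carries a Wirtinger relation, and any one word may be rewritten in a nilpotent quotient of the group defined by the \emph{other} relations (Lemma \ref{lem:replace}). This rule reduces the list to one word (Lemma \ref{lem:one}). It also gives the one-line computation \eqref{eq:chain}, which treats all degrees at once.

\medskip

Several ingredients come from earlier work. The description of Gauss diagrams by words, including the form taken by the third Reidemeister move, is that of the welded graphs of B.~Audoux, Meilhan and Yasuhara \cite{AMY}; see also \cite[\S 6.1.2]{MY}. Lemma \ref{lem:one} rests on the way J.~Milnor generates nilpotent quotients of link groups by meridians \cite{Milnor}. It is a long knot version of the sorting of diagrams carried out by Audoux and Meilhan up to self-virtualization \cite{AM}, and by B.~Colombari for links up to $\w_k$-equivalence \cite{Colombari}; the latter also yields Theorem \ref{thm1}. Our contribution is the direct proof of Lemma \ref{lem:key}, and the short route to Theorem \ref{thm2} that it opens.

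\medskip

Section \ref{sec:review} fixes the definitions, and Section \ref{sec:words} proves the replacement rule. Section \ref{sec:inv} deals with invariants, and includes proofs of the easy implications (1)$\Rightarrow$(2)$\Rightarrow$(3). Both theorems are proved in Section \ref{sec:main}, and Section \ref{sec:end} compares the argument with the original one. We take only definitions from \cite{MY}, whose numbering we quote from the arXiv version.

\section{A brief reminder on welded knots}\label{sec:review}

\subsection{Gauss diagrams}

A \emph{Gauss diagram} is an oriented circle (for a knot) or line (for a long knot), with finitely many signed arrows joining distinct points. Each arrow records a classical crossing, with its tail on the overpass and its head on the underpass. Welded knots and long knots are Gauss diagrams up to Reidemeister moves and the exchange of adjacent tails \cite{GPV,ABMW}. We use these moves in the following form.
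\begin{itemize}
\item[(OC)] Exchange two adjacent tails.
\item[(R1)] Add or delete an arrow whose head and tail are adjacent.
\item[(R2)] Add or delete two arrows of opposite signs, with adjacent heads and adjacent tails.
\item[(R3)] Let $p,q$ be arrows of the same sign with adjacent tails. Let $r$ be a third arrow, of either sign, with its tail just before the head of $p$ and its head just before the head of $q$. Move the two ends of $r$ to just after these two heads, or conversely.
\end{itemize}
Up to (OC), the last move is the third Reidemeister move in which the two lower strands pass under the top one in the same direction.

\subsection{Commutators}

We write $a^b=b^{-1}ab$, $[a,b]=a^{-1}a^b$ and $[a_1,\dots,a_k]=[[a_1,\dots,a_{k-1}],a_k]$. For a group $G$, set $\Gamma_1G=G$ and $\Gamma_{k+1}G=[\Gamma_kG,G]$. We need two textbook facts.
\begin{itemize}
\item[(N1)] $\Gamma_kG$ is normally generated by the $[a_1,\dots,a_k]$, with all $a_j$ in a given generating set of $G$.
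\item[(N2)] A subset of $G$ which generates $G/\Gamma_2G$ generates every $G/\Gamma_kG$.
\end{itemize}
Both follow by induction on $k$. For (N1), killing these commutators makes those of length $k-1$ central. For (N2), if $G=HZ$, where $H$ is a subgroup and $Z\subset\Gamma_2G$ is central, then $\Gamma_2G=\Gamma_2H$, and so $G=H$.

\subsection{$\w_k$-equivalence}

A \emph{bracket of degree $d$} is a word built from letters $s_1,\dots,s_d$, each used once, by taking commutators and inverses. An example is $[[s_1,s_2^{-1}]^{-1},s_3]$.

\begin{definition}\label{def:wk}
Choose a bracket $W$ of degree $d$, and distinct points $P_0,\dots,P_d$ of a Gauss diagram, away from its arrows. Insert at $P_0$ a string of heads, one for each letter of $W$, in order; a letter $s_j^{\e}$ gives an arrow of sign $\e$ with tail near $P_j$. This is a \emph{surgery of degree $d$}. The \emph{$\w_k$-equivalence} $\simk$ is generated by welded equivalence and surgeries of degree $\ge k$.
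\end{definition}

This is \cite[Def.~7.1]{MY}, read on Gauss diagrams. Indeed, surgery along a w-tree with head $P_0$ and tails $P_1,\dots,P_d$ is defined there by expanding the tree into arrows, each of which adds one classical crossing. Their heads spell a bracket, in which trivalent vertices give commutators and twists give inverses \cite[\S\S 5.1, 6.1.2]{MY}. As twists are allowed on all edges, every bracket occurs, whatever the conventions for signs and commutators.

\section{Word presentations of long knots}\label{sec:words}

\subsection{Definition}

Let $u_1,\dots,u_n$ be words in $x_0^{\pm1},\dots,x_n^{\pm1}$. Cut the line into consecutive intervals
\[ X_0,\ H_1,\ X_1,\ \dots,\ H_n,\ X_n. \]
For each letter $x_j^\e$ of $u_i$, draw an arrow of sign $\e$ from $X_j$ to $H_i$, so that the heads in $H_i$ are ordered as the letters of $u_i$. We denote the resulting welded long knot by
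\[ (u_1\mid\cdots\mid u_n). \]
By (OC), the order of the tails in $X_j$ is irrelevant. By (R2), we may then regard each $u_i$ as an element of the free group. Every welded long knot has such a presentation, for instance with one letter per word.

Two operations leave the Gauss diagram itself unchanged, up to renumbering the intervals.
\begin{itemize}
\item[(a)] If $0<i<n$ and $x_i$ occurs in no word, erase the bar between $u_i$ and $u_{i+1}$.
\item[(b)] If $n>1$ and $u_i$ is empty, remove it and identify $x_{i-1}$ with $x_i$.
\end{itemize}

\begin{convention}
The letters are called $x,z$ when $n=1$, and $x,y,z$ when $n=2$. We let $F$ be the free group on $x,z$, and $|g|\in\Z$ be the total exponent sum of $g\in F$.
\end{convention}

\subsection{The replacement rule}

Given $(u_1\mid\cdots\mid u_n)$, set
\[ G_i=\big\langle\, x_0,\dots,x_n \ \big|\ x_{j-1}u_j=u_jx_j \text{ for all } j\ne i \,\big\rangle . \]
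Note that $G_i$ does not depend on $u_i$.

\begin{lemma}[Replacement]\label{lem:replace}
Replacing $u_i$ by a word with the same image in $G_i/\Gamma_kG_i$ preserves the $\w_k$-equivalence class of $(u_1\mid\cdots\mid u_n)$.
\end{lemma}

\begin{proof}
By (N1), the two words are related by free insertions and cancellations, and by operations of two further kinds.

The first inserts or deletes a subword $[x_{j_1},\dots,x_{j_k}]$. This is a surgery of degree $k$, or its inverse.

The second exchanges a subword $x_{j-1}u_j$ with $u_jx_j$, where $j\neq i$. Let $p_1,\dots,p_m$ be the arrows with heads in $H_j$, and let $r,q_1,\dots,q_m$ be the arrows spelling $x_{j-1}u_j$ in $H_i$. They are all distinct, because $j\ne i$. For each $l$, the arrows $p_l$ and $q_l$ have the same sign and their tails lie in the same interval. Using (OC), make these two tails adjacent, and put the tail of $r$ at the end of $X_{j-1}$. Now apply (R3) to $p_l,q_l,r$ for $l=1,\dots,m$. The tail of $r$ crosses $H_j$ and arrives in $X_j$, while its head passes those of $q_1,\dots,q_m$. The subword has become $u_jx_j$.
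\end{proof}

\begin{lemma}[One word]\label{lem:one}
For each $k\geq 1$, every welded long knot is $\w_k$-equivalent to $(zb)$ for some $b\in\Gamma_2F$.
\end{lemma}

\begin{proof}
Take a presentation $(u_1\mid\cdots\mid u_n)$. In the abelianization of $G_i$ we have $x_0=\dots=x_{i-1}$ and $x_i=\dots=x_n$. By (N2) and Lemma \ref{lem:replace}, we can therefore replace $u_i$ by a word in $x_0$ and $x_n$. Do this for $i=1,\dots,n$ in turn, and erase all bars by (a). We obtain $(u)$ with $u\in F$.

By (OC) and (R1), we may multiply $u$ by a power of $x$ on the left and by a power of $z$ on the right. So we can arrange that $u\in z\,\Gamma_2F$.
\end{proof}

\section{Invariants}\label{sec:inv}

\subsection{The Alexander polynomial}

The group of $K=(u_1\mid\cdots\mid u_n)$ has generators $x_0,\dots,x_n$ and all $n$ relations $x_{j-1}u_j=u_jx_j$. This is the Wirtinger presentation, after elimination of the arcs inside the intervals $H_j$. Form the $n\times(n+1)$ matrix of Fox derivatives of the relators $x_{j-1}u_j(u_jx_j)^{-1}$, and send all generators to $t$. The columns add up to zero, so the maximal minors agree up to sign. The \emph{normalized Alexander polynomial} $\Delta_K\in\Z[t^{\pm1}]$ is any of these minors, multiplied by the unit which makes $\Delta_K(1)=1$ and $\Delta_K'(1)=0$. It is a welded invariant, and its expansion at $t=1$ is written
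\[ \Delta_K(t)=1+\sum_{i\ge2}\alpha_i(K)(1-t)^i. \]
Condition (3) of Theorem \ref{thm2} thus says that $(1-t)^k$ divides $\Delta_K-\Delta_{K'}$. The opposite Wirtinger convention changes $t$ into $t^{-1}$, which does not affect this condition.

Let us compute this polynomial for $(zb)$. The group $\Gamma_2F$ is normally generated by $c=[x,z]$, so any $b\in\Gamma_2F$ can be written as
\begin{equation}\label{eq:b}
 b=\prod_{i=1}^m (c^{\e_i})^{g_i},\qquad \e_i=\pm1,\quad g_i\in F.
\end{equation}
Set $f_b=\sum_i\e_i\,t^{-|g_i|}$.

\begin{lemma}\label{lem:alex}
We have $\Delta_{(zb)}=1-t^{-1}(1-t)^2f_b$.
\end{lemma}

In particular $f_b$ depends only on $b$, and $b\mapsto f_b$ is a surjective homomorphism from $\Gamma_2F$ to the additive group $\Z[t^{\pm1}]$.

\begin{proof}
Let $\partial$ be the Fox derivative in $x$, evaluated at $x=z=t$. It is determined by $\partial x=1$, $\partial z=0$ and $\partial(gh)=\partial g+t^{|g|}\partial h$. We find $\partial c=t^{-2}(1-t)$ and $\partial(c^g)=t^{-|g|}\partial c$, so that $\partial(zb)=t^{-1}(1-t)f_b$. For $u=zb$, the relation $xu=uz$ gives the minor
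\[ \partial(xu)-\partial(uz)=1-(1-t)\,\partial u=1-t^{-1}(1-t)^2f_b, \]
which is already normalized.
\end{proof}

\subsection{Finite type invariants}

An invariant $v$ with values in an abelian group is of \emph{finite type of degree $<k$} if
\[ \sum_{S\subset T}(-1)^{|S|}\,v(D\setminus S)=0 \]
for every Gauss diagram $D$ and every set $T$ of $k$ arrows of $D$. The same then holds for all larger sets $T$.

The next two statements are known, see \cite[Prop.~7.5]{MY} and \cite{HKS} respectively. The first is proved by the usual Brunnian argument, as in \cite{Habiro,MY}.

\begin{proposition}\label{prop:wkfti}
Finite type invariants of degree $<k$ of welded knots or long knots are invariant under $\w_k$-equivalence.
\end{proposition}

\begin{proof}
Let $A$ be the set of arrows added to a diagram $D$ by a surgery of degree $d\ge k$. For $I\subset\{1,\dots,d\}$, let $A_I\subset A$ consist of the arrows with tail near some $P_j$, $j\in I$. A bracket becomes freely trivial when one of its letters is set to $1$. Hence, by (OC) and (R2), $D\cup A_I$ is equivalent to $D$ for every proper subset $I$.

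For $C\subset A$, put $\delta(C)=\sum_{S\subset C}(-1)^{|C\setminus S|}v(D\cup S)$, so that $v(D\cup S)=\sum_{C\subset S}\delta(C)$. Then
\[ v(D\cup A)-v(D)=\sum_I(-1)^{d-|I|}\,v(D\cup A_I)=\sum_C\delta(C), \]
where the last sum runs over the sets $C$ having a tail near each of $P_1,\dots,P_d$. Such a set has at least $k$ elements, so $\delta(C)=0$ if $v$ has degree $<k$.
\end{proof}

\begin{proposition}\label{prop:alexfti}
For $2\le i<k$, the invariant $\alpha_i$ is of finite type of degree $<k$.
\end{proposition}

\begin{proof}
Present a diagram $D$ with one letter per word, so that deleting the $j$th arrow amounts to setting $u_j=1$. Let $M_S$ be the Fox matrix of the resulting presentation of $D\setminus S$, without its last column. Its $j$th row has two possible values, according to whether $j\in S$. The matrix $M_S(1)$ is unitriangular and independent of $S$.

Differentiating row by row gives $(\det M_S)'(1)=\sum_je_j$, where the integer $e_j$ depends on $S$ only through whether $j\in S$. Multiply the $j$th row by $t^{-e_j}$, for each $j$. The determinant is now $\Delta_{D\setminus S}$, and each row still has two possible values, congruent modulo $1-t$. By multilinearity, $\sum_{S\subset T}(-1)^{|S|}\Delta_{D\setminus S}$ is divisible by $(1-t)^{|T|}$.
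\end{proof}

\section{Classification of welded knots and long knots}\label{sec:main}

\subsection{The closed case}\label{sec:closed}

Here the reduction to one word suffices.

\begin{proof}[Proof of Theorem \ref{thm1}]
Cut the circle of a Gauss diagram at a point, apply Lemma \ref{lem:one}, and close up again. We get a $\w_k$-equivalent diagram in which all heads are consecutive, and so are all tails. Its arrows can be deleted one at a time by (OC) and (R1). The second assertion follows from Proposition \ref{prop:wkfti}.
\end{proof}

\subsection{The long case}\label{sec:long}

Theorem \ref{thm2} rests on the following lemma.

\begin{lemma}\label{lem:key}
If $b,b'\in\Gamma_2F$ satisfy $f_b=f_{b'}$, then $(zb)\simk(zb')$ for all $k\ge 1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2}, given Lemma \ref{lem:key}]
Propositions \ref{prop:wkfti} and \ref{prop:alexfti} give (1)$\Rightarrow$(2) and (2)$\Rightarrow$(3). Assume (3). We may suppose that $k\ge2$, since (3) is empty for $k\le2$ and $\w_2$-equivalence implies $\w_1$-equivalence.

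By Lemma \ref{lem:one}, we have $K\simk(zb)$ and $K'\simk(zb')$ for some $b,b'\in\Gamma_2F$. Since (1) implies (3), the polynomials of $(zb)$ and $(zb')$ are congruent modulo $(1-t)^k$. By Lemma \ref{lem:alex} and the surjectivity of $f$, there is thus an $a\in\Gamma_2F$ such that
\[ f_{b'}-f_b=(t^{-1}-1)^{k-2}f_a. \]
Let $\gamma=[a,z,\dots,z]\in\Gamma_kF$, with $k-2$ copies of $z$. Each commutator with $z$ multiplies $f$ by $t^{-1}-1$, so $f_{b\gamma}=f_{b'}$. Lemmas \ref{lem:replace} and \ref{lem:key} now give $(zb)\simk(zb\gamma)\simk(zb')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Write $b$ as in \eqref{eq:b}. We first show that the conjugating elements $g_i$ matter only through their exponent sums.

Let $h_i$ be the word in $y,z$ obtained from $g_i$ by substituting $zyz^{-1}$ for $x$, and put
\[ B=\prod_{i=1}^m\big((x^{-1}y)^{\e_i}\big)^{h_i},\qquad
   B_0=\prod_{i=1}^m\big((x^{-1}z)^{\e_i}\big)^{z^{|g_i|}}. \]
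Then $B$ becomes $b$ when $y=x^z$, becomes $1$ when $y=x$, and becomes $B_0$ when $y=z$. We claim that
\begin{equation}\label{eq:chain}
(zb)=(z\mid b)\ \simk\ (z\mid B)\ \simk\ (y^B\mid B)\ \simk\ (y^B\mid 1)=(z^{B_0}).
\end{equation}
The two equalities are operations (a) and (b). Each of the three equivalences is an application of Lemma \ref{lem:replace}.
\begin{itemize}
\item[$\circ$] For the first, $G_2$ has the single relation $y=x^z$. Hence $b=B$ in $G_2$.
\item[$\circ$] For the second, $G_1$ has the single relation $z=y^B$.
\item[$\circ$] For the third, $G_2$ has the single relation $y=x^{(y^B)}$. Let $N$ be the normal closure of $x^{-1}y$ in $G_2$; it contains $B$. Modulo $[N,G_2]$ the element $B$ is central, so the relation reads $y=x^y$, that is, $y=x$. Hence $N=[N,G_2]$, and therefore $B\in N\subset\Gamma_kG_2$ for all $k$.
\end{itemize}

By \eqref{eq:chain}, the $\w_k$-equivalence class of $(zb)$ is a function of the list of pairs $(\e_i,d_i)$, where $d_i=|g_i|$. This function is unchanged when two consecutive pairs are exchanged. Indeed, two consecutive factors $U,V$ of \eqref{eq:b} satisfy $UV=VU^V$, and $|V|=0$. It is also unchanged when consecutive pairs $(\e,d),(-\e,d)$ are deleted, since we may take $z^d$ as the conjugating element for both. Any two lists with the same sum $\sum_i\e_it^{-d_i}$ are related by these operations and their inverses, and the lemma follows.
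\end{proof}

We also recover \cite[Cor.~8.8]{MY}.

\begin{corollary}
For $k\ge2$, concatenation makes the set of $\w_k$-equivalence classes of welded long knots a free abelian group of rank $k-2$.
\end{corollary}

\begin{proof}
The Fox matrix of a concatenation becomes block diagonal when the column of the common arc is deleted, so $\Delta$ is multiplicative. By Theorem \ref{thm2} and Lemma \ref{lem:alex}, it identifies the set of classes with the multiplicative group of elements of $\Z[t^{\pm1}]/(1-t)^k$ that are congruent to $1$ modulo $(1-t)^2$. The elements $1+(1-t)^i$, for $2\le i<k$, form a basis of this group.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{Comparison with the original proof}

The proof in \cite{MY} uses the Inverse, Slide, Heads Exchange, Head--Tail Exchange, Antisymmetry and Fork moves for w-trees (\S 5.2 there). It then needs the Twist, exchange, separation and IHX lemmas (\S 7.4), which hold up to trees of higher degree. With these, all trees of lowest degree are brought to a standard shape, and the process is repeated on the error terms.

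The step of that proof closest to \eqref{eq:chain} is in \cite[Lem.~8.9]{MY}, where a relation between trees of one degree is found by simplifying in two ways a diagram with an extra arrow. The first word of $(z\mid B)$ plays the role of that arrow. However, \eqref{eq:chain} applies to the whole knot, and the equality $N=[N,G_2]$ leaves no error term to follow.

The completeness of Arrow moves and the homotopy classification of welded string links, which are also in \cite{MY}, are neither used nor reproved here.

\subsection{Explicit representatives}

Write $\Delta_K=1-t^{-1}(1-t)^2\sum_jn_jt^{-j}$. By Theorem \ref{thm2} and Lemma \ref{lem:alex}, we have
\[ K\ \simk\ \Big(z\prod_j z^{-j}[x,z]^{n_j}z^{j}\Big) \]
for all $k$ simultaneously. The realization of a prescribed polynomial by such a two-generator presentation goes back to S.~Kinoshita's work on $2$-knots \cite{Kinoshita}.

\subsection{The range of indices}

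Theorem \ref{thm2} is \cite[Cor.~8.6]{MY}. In the introduction and in Theorem 8.5 of the arXiv version of that paper, the range is printed as $2\le i\le k$, and should be read as $2\le i<k$. Indeed, let $b=[x,z,\dots,z]$ have length $k\ge2$. Then $(zb)$ is $\w_k$-equivalent to the trivial long knot $(z)$, while Lemma \ref{lem:alex} gives $\Delta_{(zb)}=1-t^{1-k}(1-t)^k$, so that $\alpha_k=-1$.

\end{document}
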